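\documentclass[10pt]{siamltex}
\usepackage{amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{{\mathrm{d}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Characteristic matrices of optimal dimension for linear periodic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sieber and Szalai (SIAM J.\ Appl.\ Dyn.\ Syst.\ 10, 2011) showed that a linear delay differential equation with period $1$ and delay $\tau$ has a characteristic matrix that captures all Floquet multipliers of modulus greater than $1/R$. The dimension of their matrix grows like $R^{\lceil\tau\rceil}$. We lower this to $O(R^{\tau/2})$, and we determine the worst-case dimension for every delay up to an absolute constant factor. It is governed by the rational approximations of $\tau$. We then show that for every irrational $\tau$ a single real scalar equation with a smooth coefficient attains the order $R^{\tau/2}$ along a sequence $R\to\infty$.
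\end{abstract}
\begin{AMS}
34K06, 34K08, 47A56
\end{AMS}
\begin{keywords}
delay differential equations, characteristic matrix, multiplicity of Floquet multipliers, Diophantine approximation
\end{keywords}

\section{Introduction}\label{sec:intro}
The linearization of a delay differential equation (DDE) with one fixed delay $\tau>0$ along a periodic orbit has the form
\begin{equation}\label{eq:dde}
\dot x(t)=A(t)x(t)+B(t)x(t-\tau),\qquad x(t)\in\C^n .
\end{equation}
We assume that $A$ and $B$ are continuous and have period $1$. The time-$1$ map $T$ acts on $C([-\tau,0];\C^n)$ and has a compact power. Its non-zero eigenvalues, the Floquet multipliers, decide stability \cite{HL93}.

A characteristic matrix replaces this eigenvalue problem by a finite-dimensional one. Following \cite{KL92,SS11}, we call a holomorphic function $\Delta$ on the disc $D_R=\{|\mu|<R\}$, with values in $\C^{N\times N}$, a \emph{characteristic matrix} on $D_R$ if
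\[
F(\mu)\,(I-\mu T)\,E(\mu)=\begin{pmatrix}\Delta(\mu)&0\\0&I\end{pmatrix}\qquad(\mu\in D_R)
\]
for some holomorphic functions $E$ and $F$ whose values are isomorphisms of Banach spaces. Such a matrix determines all multipliers $1/\mu$ of modulus greater than $1/R$ together with their Jordan structure. We write $N(R)$ for its smallest possible dimension.

If $\tau=p/q$ is rational then there is an entire characteristic matrix of dimension $nq$. Versions of this reduction are given in \cite{HL93,SW06,MF19,KL22}. For general $\tau$, Szalai et al.\ \cite{SSH06} proposed an $n\times n$ matrix. Sieber and Szalai \cite{SS11} found that it can have poles, and they removed the poles from $D_R$ by multiple shooting. Their main result \cite[Lemmas 4.2 and B.1]{SS11} gives
\[
N(R)=O\big(R^{\lceil\tau\rceil}\big).
\]
We know of no better published bound for general $\tau$. Recently Lentjes and de Wolff \cite{LW26} took the growth of this dimension as a reason to work with operator-valued characteristic functions.

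We determine how much growth is necessary. Let $\|A\|$ and $\|B\|$ be the maxima of the Euclidean operator norms of the coefficients, let $R>1$, and define
\begin{equation}\label{eq:ell}
K=\|A\|+\|B\|R^\tau,\qquad
\ell_\tau(K)=\min\big\{q+K|q\tau-p|:\ p,q\in\Z,\ q\ge1\big\}.
\end{equation}
Our main results are the following.
\begin{romannum}
\item Every equation \eqref{eq:dde} satisfies $N(R)\le n\,\ell_\tau(4K)$. In particular, $N(R)=O(R^{\tau/2})$ (Theorem~\ref{thm:upper}).
\item This bound is optimal up to an absolute constant factor, for every $\tau$, every $n$ and all large $R$ (Theorem~\ref{thm:uniform}).
\item For every irrational $\tau$ there is a real $C^\infty$ function $b$ of period $1$ such that $\dot x(t)=b(t)x(t-\tau)$ has $\limsup_{R\to\infty}N(R)R^{-\tau/2}>0$ (Theorem~\ref{thm:single}).
\end{romannum}
Thus the $O$ in (i) cannot be replaced by $o$, even for a fixed smooth scalar equation.

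We prove (i) in \S\ref{sec:upper}. That proof does not give a formula for the matrix in terms of $A$ and $B$, so in \S\ref{sec:explicit} we also construct a matrix by a fixed point iteration. Its dimension is $O(R^{\tau/2})$ for badly approximable $\tau$ and $O(R^{\tau/2}\log R)$ for almost every $\tau$. We prove (ii) and (iii) in \S\ref{sec:lower}, with one technical lemma deferred to Appendix~\ref{sec:steer}. Appendix~\ref{sec:several} extends the upper bounds to several delays.

\section{An upper bound for the dimension}\label{sec:upper}
We use three properties of the nondecreasing function $\ell_\tau$:
\begin{equation}\label{eq:ellprop}
\begin{aligned}
&\ell_\tau(\theta K)\le\theta\,\ell_\tau(K)\ \text{ for }\theta\ge1,\qquad
\ell_\tau(K)\le2\sqrt K\ \text{ for }K\ge1,\\
&\ell_\tau(q^2)\ge q\ \text{ if $|\tau-p/q|\le q^{-2}$ with $p$ and $q$ coprime.}
\end{aligned}
\end{equation}
The first is immediate and the second follows from Dirichlet's approximation theorem. The third holds because $|q'\tau-p'|\ge1/q-q'/q^2$ for $1\le q'<q$.

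The first lemma reduces our problem to a question about multiplicities. It is a standard consequence of the Smith normal form; see \cite{GKL78} for the general theory. The \emph{partial multiplicities} of $I-\mu T$ at $\mu_*\ne0$ are the sizes of the Jordan blocks of $T$ at $1/\mu_*$. There are none at $\mu_*=0$. Those of a matrix function are the positive orders of vanishing of the entries of its Smith form.

\begin{lemma}\label{thm:smith}
We have $N(R)=\max_{|\mu|<R}\dim\ker(I-\mu T)$. Moreover, let $\Delta$ be a square matrix function, holomorphic near $\overline{D_R}$, with $\det\Delta\not\equiv0$. If $\Delta$ and $I-\mu T$ have the same partial multiplicities at every point of $D_R$, then $\Delta$ is a characteristic matrix on $D_R$.
\end{lemma}
\begin{proof}
Call the maximum $N$. Equivalence preserves the dimensions of kernels, so $N(R)\ge N$. The spectral projection for the eigenvalues of modulus greater than $1/R$ splits $T$ into a matrix $T_1$ and an operator $T_2$ on an infinite-dimensional space, and $I-\mu T_2$ is invertible on $D_R$. The Smith form of $I-\mu T_1$ has exactly $N$ non-constant entries $d_1,\dots,d_N$. Hence $\operatorname{diag}(d_1,\dots,d_N)$ is a characteristic matrix. It remains one if we append finitely many diagonal entries $1$.

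The functions holomorphic near $\overline{D_R}$ form a principal ideal domain, so $\Delta$ has a Smith form over this ring. By assumption its entries are $d_1,\dots,d_N,1,\dots,1$, up to factors without zeros in $D_R$.
\end{proof}

We identify $\ker(I-\mu T)$ with the space of solutions of \eqref{eq:dde} on $\R$ that satisfy
\begin{equation}\label{eq:floquet}
x(t)=\mu\,x(t+1).
\end{equation}
Let $x\neq0$ be such a solution with $|\mu|\le R$, and put $u(t)=|\mu|^tx(t)$. Then $u(t+1)=(|\mu|/\mu)u(t)$ and
\begin{equation}\label{eq:u}
\dot u(t)=\big(A(t)+\log|\mu|\big)u(t)+|\mu|^\tau B(t)u(t-\tau).
\end{equation}
The integral of $\operatorname{Re}\langle\dot u,u\rangle$ over one period is zero. By the Cauchy--Schwarz inequality this implies
\begin{equation}\label{eq:apriori}
\big|\log|\mu|\big|\le K .
\end{equation}

To bound the multiplicity we group $q$ translates of $u$ into one vector. This vector obeys a differential inequality whose delay is only $\tau-p/q$. We then apply a trace argument of the kind used for the dimension of attractors \cite{T97} and of spaces of harmonic functions \cite{L97}.

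\begin{theorem}\label{thm:upper}
For all $\tau>0$ and $R>1$, equation \eqref{eq:dde} has a characteristic matrix on $D_R$ of dimension at most $n\,\ell_\tau(4K)$. If $K\ge1/4$ then this is at most
\[
4n\sqrt{\|A\|+\|B\|R^\tau}.
\]
\end{theorem}
\begin{proof}
Fix $\mu\in D_R$ with $r=\dim\ker(I-\mu T)>0$, fix integers $p$ and $q\ge1$, and put $\eps=\tau-p/q$. By Lemma~\ref{thm:smith} and \eqref{eq:ellprop} it suffices to show that $r\le nq(1+4K|\eps|)$.

The functions
\[
y(t)=\big(u(t+j/q)\big)_{j=0}^{q-1}\in\C^{nq}
\]
form a space $\mathcal Y$ of dimension $r$. The vectors $u(t+j/q-\tau)$ are the components of $y(t-\eps)$, up to a permutation and factors of modulus one. Therefore \eqref{eq:u} and \eqref{eq:apriori} give
\begin{equation}\label{eq:ineq}
|\dot y(t)|\le(\|A\|+K)\,|y(t)|+\|B\|R^\tau|y(t-\eps)|
\end{equation}
in the Euclidean norm. If $\eps=0$ then $y(0)$ determines $y$, and $r\le nq$. Otherwise we may assume that $\eps>0$, because the substitution $t\mapsto-t$ changes the sign of $\eps$ in \eqref{eq:ineq}.

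Let $\gamma=2/\eps$ and define positive definite Hermitian forms on $\mathcal Y$ by
\[
G_t(y)=\int_0^\infty e^{-\gamma\theta}|y(t-\theta)|^2\,\d\theta .
\]
They are periodic in $t$ and satisfy $\frac{\d}{\d t}G_t(y)=|y(t)|^2-\gamma G_t(y)$. Since $G_{t-\eps}\le e^2G_t$, inequality \eqref{eq:ineq} gives $G_t(\dot y)\le(4K)^2G_t(y)$. Consequently,
\begin{equation}\label{eq:point}
|y(t)|^2=\gamma G_t(y)+2\operatorname{Re}\int_0^\infty e^{-\gamma\theta}\langle\dot y,y\rangle(t-\theta)\,\d\theta\le(\gamma+8K)\,G_t(y).
\end{equation}

Let $t$ be a critical point of the periodic function $\log\det G_t$, computed in a fixed basis. Let $y^1,\dots,y^r$ be a $G_t$-orthonormal basis of $\mathcal Y$. Then
\[
0=\frac{\d}{\d t}\log\det G_t=\sum_{i=1}^r|y^i(t)|^2-\gamma r .
\]
The sum is the squared Hilbert--Schmidt norm of the map $y\mapsto y(t)$. This map has rank at most $nq$, and its squared norm is at most $\gamma+8K$ by \eqref{eq:point}. Hence $\gamma r\le nq(\gamma+8K)$, as required.
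\end{proof}

\section{An explicit characteristic matrix}\label{sec:explicit}
If $\tau-p/q$ is small then the same grouping leads to a formula. It uses the special solutions of equations with small delay, which go back to Ryabov and Driver \cite{D76}. Choose integers $p\ge0$ and $q\ge1$ such that
\begin{equation}\label{eq:close}
|\eps|\le1/\gamma,\qquad\text{where }\eps=\tau-p/q\text{ and now }\gamma=4(K+\log R).
\end{equation}
Let $\mathcal A(t)$ and $\mathcal B(t)$ be the block diagonal matrices with blocks $A(t+j/q)$ and $B(t+j/q)$, $j=0,\dots,q-1$. Define
\begin{align*}
\Sigma(\mu)(y_0,\dots,y_{q-1})&=(\mu y_{q-1},y_0,\dots,y_{q-2}),\\
[M(\mu)y](t)&=\int_0^t\mathcal A(s)y(s)+\mathcal B(s)\Sigma(\mu)^py(s-\eps)\,\d s\qquad(t\in\R).
\end{align*}
In the norm $|y|=\max_jR^{j/q}|y_j|$ on $\C^{nq}$ we have $\|\Sigma(\mu)\|\le R^{1/q}$ for $|\mu|\le R$. Let $C_\gamma$ be the space of continuous functions $y:\R\to\C^{nq}$ with finite norm $\sup_te^{-\gamma|t|}|y(t)|$. On this space \eqref{eq:close} gives
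\[
\|M(\mu)\|\le\frac{\|A\|+\|B\|R^{p/q}e^{\gamma|\eps|}}{\gamma}\le\frac{e^{5/4}}4<1\qquad(|\mu|\le R).
\]
Thus $y=v+M(\mu)y$ has a unique solution $y(t)=Y(t,\mu)v$ in $C_\gamma$ for each $v\in\C^{nq}$. The matrix $Y(t,\cdot)$ is holomorphic near $\overline{D_R}$.

\begin{theorem}\label{thm:explicit}
If \eqref{eq:close} holds then the $nq\times nq$ matrix
\[
\Delta(\mu)=I-\Sigma(\mu)\,Y(1/q,\mu)
\]
is a characteristic matrix of \eqref{eq:dde} on $D_R$.
\end{theorem}
\begin{proof}
Fix $\mu_*\in D_R$ and $l\ge1$. We let all vectors and functions depend polynomially on $\mu$ and compute modulo $(\mu-\mu_*)^l$. The operator $I-M(\mu)$ remains invertible. So the solutions in $C_\gamma$ of
\begin{equation}\label{eq:big}
\dot y(t)=\mathcal A(t)y(t)+\mathcal B(t)\Sigma^py(t-\eps)
\end{equation}
correspond one-to-one to their values $v=y(0)$. We have $\Sigma\mathcal A(t+1/q)=\mathcal A(t)\Sigma$, and likewise for $\mathcal B$. Hence $\Sigma y(\cdot+1/q)$ is again such a solution. It equals $y$ exactly when $\Delta(\mu)v=0$.

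The identity $y=\Sigma y(\cdot+1/q)$ means that $y_j(t)=x(t+j/q)$ for a function $x$ satisfying \eqref{eq:floquet}. For such $y$, equation \eqref{eq:big} is equivalent to \eqref{eq:dde}.

Conversely, let $x\neq0$ solve \eqref{eq:dde} and \eqref{eq:floquet} modulo $(\mu-\mu_*)^l$. Its first non-zero Taylor coefficient solves these equations for $\mu=\mu_*$, so $\mu_*\ne0$ and \eqref{eq:apriori} holds for $\mu_*$. Then $x$ is bounded by a polynomial in $|t|$ times $e^{K|t|}$, and the associated $y$ lies in $C_\gamma$.

It follows that the kernels of $\Delta(\mu)$ and $I-\mu T$ modulo $(\mu-\mu_*)^l$ have equal dimension. In particular $\Delta(0)$ is regular. In each case the dimension is $\sum_i\min(k_i,l)$, where the $k_i$ are the partial multiplicities. As $l$ is arbitrary, these coincide, and Lemma~\ref{thm:smith} applies.
\end{proof}

For $\eps=0$ this is the known reduction for rational delays. For irrational $\tau$, with partial quotients $a_k$ and convergents $p_k/q_k$, we can take the first $k\geq1$ with $q_kq_{k+1}\ge\gamma$. For large $R$ this gives
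\[
q_k^2\le(a_k+1)q_{k-1}q_k<(a_k+1)\gamma .
\]
The dimension is therefore $O(R^{\tau/2})$ if the $a_k$ are bounded. For almost every $\tau$ we have $a_k=O(k^2)$. Since $k=O(\log R)$, the dimension is then $O(R^{\tau/2}\log R)$.

\section{Equations that need large characteristic matrices}\label{sec:lower}
We now construct multipliers of geometric multiplicity at least $m$ for the real scalar equation
\begin{equation}\label{eq:scalar}
\dot x(t)=b(t)x(t-\tau).
\end{equation}
We cut the circle $\R/\Z$ into Kakutani--Rokhlin towers for the rotation by $\tau$. On each tower \eqref{eq:scalar} is a chain of integrators, driven by the top of another chain. We choose $b$ so that an $m$-dimensional family of signals is copied into one tower and erased again in the adjacent one.

\subsection{Towers}
Let $m\ge1$ be an integer and let $w>0$. The kernel of the map $\pi:\R\times\Z\to\R/\Z$, $\pi(t,j)=t+j\tau$, is the lattice $\Lambda=\{(p-q\tau,q):p,q\in\Z\}$.

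\begin{lemma}\label{thm:lattice}
There is an absolute integer constant $C_0\ge2$ with the following property. If
\begin{equation}\label{eq:room}
\ell_\tau(m/w)\ge C_0m
\end{equation}
then $\Lambda$ is contained in a lattice $\Lambda'\subset\R^2$ with a basis $e_\pm=(\pm a_\pm w,\,h_\pm m)$, where $|a_\pm-10|\le1/2$ and $|h_\pm-4|\le1/2$.
\end{lemma}
\begin{proof}
We use the coordinates $(t/w,j/m)$. By \eqref{eq:room} every non-zero vector of $\Lambda$ has $1$-norm at least $C_0$. For vectors with $q=0$ this follows from $\ell_\tau(m/w)\le1+m/(2w)$.

Take a reduced basis of $\Lambda$; its angle lies between $60^\circ$ and $120^\circ$. Let the linear map $\Theta$ send each of the two basis vectors to a nearest point of the lattice $\Lambda^*$ spanned by $(\pm10,4)$. Then $\|\Theta-I\|=O(1/C_0)$. For large $C_0$ we can take $\Lambda'=\Theta^{-1}\Lambda^*$.
\end{proof}

Assume \eqref{eq:room}. For each \emph{node} $\lambda=(\lambda_1,\lambda_2)\in\Lambda'$ choose an integer $J(\lambda)\in[\lambda_2,\lambda_2+m)$ such that $J(\lambda)-\lambda_2$ is $\Lambda$-periodic. Put $t_\lambda=\lambda_1+J(\lambda)\tau$. Adding $(p-q\tau,q)$ to $\lambda$ increases $t_\lambda$ by $p$.

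Each node carries two \emph{towers}. A tower has an interval $S$, a \emph{source} node $\lambda'$ and a shift $\delta$:
\[
\begin{array}{llll}
\text{right tower:}&S=[0,a_+],&\lambda'=\lambda-e_-,&\delta=-a_-,\\
\text{left tower:}&S=[-a_-,0],&\lambda'=\lambda-e_+,&\delta=a_+.
\end{array}
\]
Its height is $H=J(\lambda)-J(\lambda')\in[2m,6m]$. Its \emph{levels} are the intervals
\[
\{t_\lambda-j\tau+ws:\ s\in S\},\qquad j=0,\dots,H-1 .
\]
Level $H-1$ is the \emph{floor}, and the non-zero end of $S$ is the \emph{outer end}. The delay maps each level to the next one. It maps the floor into the union of the two levels $0$ of the source, because
\begin{equation}\label{eq:source}
t_\lambda-H\tau+ws=t_{\lambda'}+w(s+\delta),\qquad s+\delta\in[-a_-,a_+].
\end{equation}
We identify towers whose nodes differ by an element of $\Lambda$ and which lie on the same side.

\begin{lemma}\label{thm:tiling}
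The levels of all towers partition $\R/\Z$, up to end points. In particular, there are at most $1/(mw)$ towers.
\end{lemma}
\begin{proof}
Fix $t\in\R$ and consider the nodes with $-a_-w\le t-\lambda_1<a_+w$. There is exactly one in each coset of $\Z(e_+-e_-)$, and these cosets are indexed by $\Z$. Pass from such a node to the source of its right tower if $t\geq\lambda_1$, and to the source of its left tower otherwise. This gives the node of the same kind in the preceding coset. Hence the ranges $J(\lambda')<j\le J(\lambda)$ of these towers partition $\Z$.

It follows that the sets $(\lambda_1+wS)\times\{J(\lambda')+1,\dots,J(\lambda)\}$ tile $\R\times\Z$. The lattice $\Lambda$ permutes the tiles freely, and we apply $\pi$.
\end{proof}

We mark two unit intervals in each $S$. The \emph{writing window} is $[a_+-3,a_+-2]$ in a right tower and $[2-a_-,3-a_-]$ in a left tower. Its translate by $\delta$ lies in one of the two towers of the source, and is called the \emph{reading window} of that tower. Every tower has exactly one reading window. It lies in $1\le|s|\le4$, while the writing window lies in $|s|\ge6$. Both have distance at least $1$ from the ends of $S$.

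\subsection{A shooting problem}
Fix $\mu>1$ and positive weights $\kappa_j=\kappa_{\lambda,j}$, which are $\Lambda$-periodic in $\lambda$ and shared by the two towers of a node. On level $j$ we write $b_j(s)=b(t_\lambda-j\tau+ws)$ and
\begin{equation}\label{eq:scale}
x(t_\lambda-j\tau+ws)=\mu^{-t_\lambda}\frac{(m/w)^j}{\kappa_0\cdots\kappa_{j-1}}\,y_j(s).
\end{equation}
This ansatz contains the condition \eqref{eq:floquet}. Let $\xi(s)$ denote the value of $y_0$ of the source node at $s+\delta$. By \eqref{eq:source}, equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:shoot}
y_j'=m\,\kappa_j^{-1}b_j\,y_{j+1}\quad(0\le j\le H-2),\qquad y_{H-1}'=m\,g\,b_{H-1}\,\xi ,
\end{equation}
where the \emph{gain} of the tower is
\begin{equation}\label{eq:gain}
g=\mu^{w\delta}\,(\mu^\tau w/m)^H\,\kappa_0\cdots\kappa_{H-2}.
\end{equation}
We treat $m$ solutions at once, so the $y_j$ are the rows of a real $H\times m$ matrix $y$. In every tower we prescribe
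\begin{equation}\label{eq:init}
y(0)=\begin{pmatrix}I_m\\0\end{pmatrix}.
\end{equation}

As in the multiple shooting of \cite{SS11}, the integral form of \eqref{eq:shoot} and \eqref{eq:init} is a linear fixed point problem with a compact operator. This operator depends continuously on $b\in C(\R/\Z)$. Hence the problem is uniquely solvable for $b$ in an open set. On this set the collection $\Phi(b)$ of the values of $y$ at all outer ends depends continuously on $b$.

\begin{lemma}\label{thm:zero}
If $\Phi(b)=0$ then $\dim\ker(I-\mu T)\ge m$ for equation \eqref{eq:scalar}.
\end{lemma}
\begin{proof}
By Lemma~\ref{thm:tiling}, formula \eqref{eq:scale} defines a row vector $x$ on $\R$. It satisfies \eqref{eq:floquet}, and it solves \eqref{eq:scalar} inside each level. Its one-sided limits at the ends of the levels are zero, except at $s=0$ on levels $j<m$. There the adjacent level is level $j$ of the other tower of the same node, and the two limits agree. So $x$ is continuous and solves \eqref{eq:scalar} everywhere. Its $m$ components are linearly independent by \eqref{eq:init}.
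\end{proof}

The next lemma lets us prescribe $\Phi$. Let $\Omega\subset\C$ be the closed $1/2$-neighborhood of the two windows of a tower. We call real smooth functions $c_0,\dots,c_{H-1}$ on $S$ \emph{regular} if they extend holomorphically and without zeros from $\Omega\cap\R$ to a neighborhood of $\Omega$, and
\begin{equation}\label{eq:regular}
\prod_{j=0}^{H-1}\max\Big(\sup_{S\cup\Omega}|c_j|,\ \sup_\Omega|c_j|^{-1}\Big)\le3^H .
\end{equation}
Let $Q$ be the cube of all collections of $H\times m$ matrices, one for each tower, with entries in $[-1,1]$.

\begin{lemma}[Steering]\label{thm:steer}
There is an absolute constant $L\ge3$, and in each tower a real smooth function $\beta$ supported in the writing window with $|\beta^{(d)}|\le(2Lm)^d$ for $0\le d\le m$, such that the following holds.

Let regular $c_j$ be given in every tower and let $X\in Q$. Then there are real smooth functions $\phi_j$, supported in the windows, with
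\[
|\phi_j^{(d)}|\le4^d\,d!\,e^{-m}\qquad(0\le d\le m),
\]
for which the unique solution of \eqref{eq:init} and
\begin{equation}\label{eq:steer}
y_j'=m\,c_je^{\phi_j}y_{j+1}\quad(0\le j\le H-1),\qquad y_H=L^{3m}\beta\,\xi,
\end{equation}
takes the values $X$ at the outer ends. The $\phi_j$ depend continuously on the $c_j$ and on $X$, with the $C^\infty$ topology for all functions.
\end{lemma}

The proof is given in Appendix~\ref{sec:steer}. The factor $L^{3m}$ is only exponential in $m$. By \eqref{eq:gain} we can therefore absorb it into the gain by increasing $\mu^\tau$ by a constant factor.

We also need a cut-off near the floors. Fix a smooth function $\zeta_0:[0,\infty)\to[0,1]$ that is positive for $s>0$, equals $\exp(-s^{-1/2})$ near $0$, and equals $1$ for $s\ge1/4$. Let $\zeta(t)$ be the product of $\zeta_0(\dist(t,\mathcal F)/w)$ over all floors $\mathcal F\subset\R/\Z$. This function is smooth and vanishes exactly on the floors. On every other level it equals $1$ for $s$ near $\Omega\cap\R$.

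\subsection{Optimality for every delay and radius}
\begin{theorem}\label{thm:uniform}
There is an absolute constant $c>0$ with the following property. Let $\tau>0$, $\bar b>0$ and $n\ge1$. For every sufficiently large $R$ there is a real $C^\infty$ function $b$ of period $1$ with $|b|\le\bar b$ such that \eqref{eq:dde} with $A=0$ and $B=bI_n$ satisfies
\[
N(R)\ge c\,n\,\ell_\tau(\bar bR^\tau).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{thm:smith} it suffices to treat $n=1$. Put
\[
\mu^\tau=R^\tau/2,\qquad K'=\frac{\bar b\mu^\tau}{3L^2},\qquad m=\lfloor\ell_\tau(K')/C_0\rfloor .
\]
By \eqref{eq:ellprop} we have $\max(m,1)\ge\ell_\tau(\bar bR^\tau)/(12C_0L^2)$. So it is enough to make $1/\mu$ a multiplier of geometric multiplicity at least $\max(m,1)$. If $m=0$ we take the constant $b=-\mu^{-\tau}\log\mu$, for which $\mu^{-t}$ is a solution.

If $m\ge1$ we put $w=m/K'$, so that \eqref{eq:room} holds, and we take all $\kappa_j=\bar b/3$. Since $\log\mu=o(K')$, we have $\mu^{w\delta}\ge L^{-m}$ for large $R$. Hence
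\[
g\,\bar b/3=\mu^{w\delta}L^{2H}\ge L^{3m}.
\]
Apply Lemma~\ref{thm:steer} with $X=0$, with $c_j=\zeta$ on the levels $j\le H-2$, and with $c_{H-1}=1$. Define
\[
b_j=\tfrac13\bar b\,\zeta e^{\phi_j}\quad(j\le H-2),\qquad b_{H-1}=g^{-1}L^{3m}\beta e^{\phi_{H-1}} .
\]
Then $b$ is smooth, $|b|\le\bar b$, and \eqref{eq:shoot} coincides with \eqref{eq:steer}. So $\Phi(b)=0$, and Lemma~\ref{thm:zero} applies.
\end{proof}

\subsection{Optimality for a single equation}
\begin{theorem}\label{thm:single}
For every irrational $\tau>0$ there is a real $C^\infty$ function $b$ of period $1$ such that \eqref{eq:scalar} satisfies
\[
0<\limsup_{R\to\infty}\frac{N(R)}{R^{\tau/2}}<\infty .
\]
\end{theorem}

We repeat the construction at infinitely many scales. Two things must be preserved. The first is the multiplicities found at earlier scales. For this we keep the steering parameters $X$ free until the end. The second is the gain, which we control by
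\[
\mathcal I(b)=\int_0^1\log^-|b(t)|\,\d t,\qquad \log^-x=\max(-\log x,0).
\]
To keep $\mathcal I$ bounded we fill the floors with a small, rapidly oscillating term. We will twice use the elementary inequality
\begin{equation}\label{eq:average}
\int_1^2\log^-|x+\alpha y|\,\d\alpha\le\log^-|y|+2\qquad(x,y\in\R).
\end{equation}

We call a family of coefficients $be^{\psi_v}$, with $v$ in a compact cube $V$, \emph{admissible} if
\begin{romannum}
\item $b\in C^\infty(\R/\Z)$ is real, vanishes to infinite order at some point, and has $\mathcal I(b)<1$;
\item $v\mapsto\psi_v\in C^\infty(\R/\Z)$ is continuous, and $\psi_v$ is real with $|\psi_v|<1$.
\end{romannum}

\begin{lemma}\label{thm:step}
There is an absolute constant $c>0$ with the following property. Let $\tau$ be irrational, let $be^{\psi_v}$ be admissible, and let $k\ge1$ and $\eta>0$. Then there are a shooting problem with $\mu>k$ and $m\ge c\mu^{\tau/2}$, and an admissible family $\tilde be^{\tilde\psi_{v,X}}$ over $V\times Q$ in the domain of its map $\Phi$, such that
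\[
\big\|\tilde be^{\tilde\psi_{v,X}}-be^{\psi_v}\big\|_{C^k}<\eta,\qquad
\big|\Phi(\tilde be^{\tilde\psi_{v,X}})-X\big|_\infty<1
\]
for all $(v,X)$. Here $|\cdot|_\infty$ is the largest modulus of an entry.
\end{lemma}
\begin{proof}
\emph{Step 1: trigonometric polynomials.} Let $z$ be a zero of $b$ of infinite order. Put $n_0=4C_0^2$ and $\rho(t)=\sin^{2(k+1)n_0}\pi(t-z)$. The function $h_0=b/\rho$ is smooth and non-zero almost everywhere. Take a real trigonometric polynomial $h_1$ with $\|h_1-h_0\|_{C^k}\le\eps$, and put $h=h_1+\alpha\eps$.

Consider the mean of $\log^-|h/h_0|$ over $\alpha\in[1,2]$. Where $|h_0|\le6\eps$ it is at most $2+\log6$, by \eqref{eq:average}. Elsewhere it is at most $6\eps/|h_0|$. So its integral over $t$ tends to $0$ with $\eps$. For suitable $\eps$ and $\alpha$, the trigonometric polynomial $P=\rho h$ is therefore arbitrarily $C^k$-close to $b$ and has $\mathcal I(P)<1$.

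We also replace the $\psi_v$ by their Fourier sums of a fixed high order. It now suffices to approximate the family $Pe^{\psi_v}$.

\emph{Step 2: towers and gain.} Let $q\to\infty$ through the denominators of the convergents of $\tau$. Put
\[
m=\lfloor q/C_0\rfloor,\qquad w=m/q^2,\qquad \mu^\tau=L^2e^{n_0}q^2 .
\]
Then \eqref{eq:room} holds by \eqref{eq:ellprop}. For large $q$ we have $1/n_0\le mw\le1$, so there are at most $n_0$ towers. Also $m\ge c\mu^{\tau/2}$ with an absolute constant $c$. Below, $O$ and $o$ refer to $q\to\infty$. They are uniform in $v$ and $X$, but may depend on the data fixed in Step 1.

Any $m$ consecutive points of an orbit of the rotation by $\tau$ are $o(1)$-dense in $\R/\Z$. So we can choose $J$ such that all points $t_\lambda+\tau$, and hence all floors, tend to $z$ in $\R/\Z$. The end points of the levels are also $o(1)$-dense.

Write $P(t)=P_0(t)\prod_i\sin\pi(t-z_i)$, where $P_0$ has no real zeros. Move each $z_i$ by $o(1)$ to an end point of a level. Since the zero at $z$ has high order, we can arrange that each floor receives at least $k+1$ of the $z_i$ at one of its ends. The resulting trigonometric polynomial $P_q$ tends to $P$ in $C^{k+1}$. By continuity of translation in $L^1$ we also have $\mathcal I(P_q)\to\mathcal I(P)$.

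Let $\kappa_j$ be the maximum of $|P_q(t_\lambda-j\tau+ws)|$ over the complex disc $|s|\le12$. On level $j$ put
\[
c_j=\kappa_j^{-1}\zeta P_qe^{\psi_v}\quad(j\le H-2),\qquad c_{H-1}=e^{\psi_v}.
\]
We check that these functions are regular. For large $q$ we have $|\psi_v|\le1$ on the discs, so $|c_j|\le e$ on $S\cup\Omega$. Let $r_{ij}$ be the distance from $z_i$ to level $j$ in $\R/\Z$. As $z_i$ is not interior to any level, its distance to the image of $\Omega$ in level $j$ is at least $r_{ij}+w/2$. Comparing the factors of $P_q$ one at a time gives
\[
\sup_\Omega\frac{\kappa_j}{|P_q|}\le\big(1+O(w)\big)\prod_i\Big(1+\frac{O(w)}{r_{ij}+w}\Big).
\]
The levels are disjoint and longer than $w$, so $\sum_jw/(r_{ij}+w)=O(\log m)$. The left-hand side of \eqref{eq:regular} is thus at most $e^Hm^{O(1)}$, which is less than $3^H$ for large $q$. By Cauchy's estimates, the derivatives of $c_j$ of each fixed order are $O(1)$ on $S$.

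Next, $\log^-\kappa_j$ is at most the mean of $\log^-|P_q|$ over level $j$. Hence
\[
\kappa_0\cdots\kappa_{H-2}\ge e^{-\mathcal I(P_q)/w}\ge e^{-n_0m}.
\]
Since $\kappa_j=O(1)$ and $\mu^{w\delta}\to1$, formula \eqref{eq:gain} gives
\begin{equation}\label{eq:gainbound}
L^{4m}\le g\le e^{O(m)} .
\end{equation}

\emph{Step 3: the new family.} Take the $\phi_j$ from Lemma~\ref{thm:steer} and put $\tilde\psi_{v,X}=\psi_v+\phi_j$ on level $j$. Fix $\nu>0$ with $\mathcal I(P)+11(k+1)\nu<1$, and let $\omega=e^{\nu m}$. Away from the floors put $\tilde b=\zeta P_q$. On each floor put
\[
\tilde b=g^{-1}L^{3m}\beta+f,\qquad f(s)=\alpha\,\omega^{-k-1}\zeta_0\big(\dist(s,\partial S)\big)\cos\omega s .
\]
By \eqref{eq:average} we can choose $\alpha\in[1,2]$ so that the integral of $\log^-|\tilde b|$ over this floor is at most $11w(k+1)\nu m+O(w)$. The factor $\zeta$ contributes $O(w)$ to $\mathcal I$ away from the floors. There are at most $1/(mw)$ floors, so
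\[
\mathcal I(\tilde b)\le\mathcal I(P)+11(k+1)\nu+o(1)<1 .
\]
The function $\tilde b$ is smooth, independent of $(v,X)$, and vanishes to infinite order at the ends of the floors. So the new family is admissible for large $q$.

The support of $1-\zeta$ lies within $11w$ of zeros of $P_q$ of order at least $k+1$. Hence $\|(1-\zeta)P_q\|_{C^k}=O(w)$. The terms $g^{-1}L^{3m}\beta$, $f$ and $\phi_j$ are exponentially small in $C^k$, also as functions of $t$, because $1/w=O(m)$. This proves the first inequality of the lemma.

\emph{Step 4: the effect of $f$.} For the new coefficient, \eqref{eq:shoot} is the system \eqref{eq:steer} with the input changed to
\[
y_H=(\hat\beta+gf)\,\xi,\qquad\text{where }\hat\beta=L^{3m}\beta .
\]
Without $f$ the outer values equal $X$. We show that $f$ changes them by $o(1)$. Fix an integer $d$. In this step $C'$ denotes constants independent of $d$ and $q$, and the estimates hold once $q$ is large in terms of $d$.

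For zero initial values an input $y_H$ produces $y(s)=\int_0^s\theta(s,s')y_H(s')\,\d s'$. Here $\theta$ is the last column of the propagator of the chain, multiplied by the value of $mc_{H-1}e^{\phi_{H-1}}$ at $s'$. The propagator is bounded by $e^{C'm}$, and derivatives of fixed order cost only powers of $m$. So the derivatives of $\theta$ up to order $2d$ are bounded by $e^{C'm}$.

The first component of $\theta$ vanishes to order $H-1>2d$ at $s=s'$. If we replace it by zero for $|s'|>|s|$, we obtain a $C^{2d}$ kernel on $S\times S$ whose derivatives vanish at $s=0$.

Let $\mathcal V$ map the inputs of all towers to the resulting functions $\xi$, for zero initial values. By the preceding remarks $\mathcal V$ maps $C^0$ to $C^d$ with norm at most $e^{C'm}$. Let $\xi^0$ be the collection of functions $\xi$ produced by \eqref{eq:init} with zero input. The two towers of a node share their first $m-1$ coefficients as smooth functions across $s=0$. So $\xi^0$ is smooth, and $\|\xi^0\|_{C^d}\le e^{C'm}$.

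An input in a writing window does not affect the reading windows, so $\hat\beta\mathcal V\hat\beta=0$. The shooting problem $\xi=\xi^0+\mathcal V((\hat\beta+gf)\xi)$ is therefore equivalent to the equation
\begin{equation}\label{eq:fill}
\xi=(I+\mathcal V\hat\beta)\big(\xi^0+\mathcal V(gf\xi)\big)\qquad\text{in }C^d .
\end{equation}
Now integrate by parts $d$ times against $\cos\omega s'$. There are no boundary terms, because the envelope of $f$ vanishes to infinite order at $\partial S$. With \eqref{eq:gainbound}, and with $s_{\rm out}$ the outer end, we get
\[
\|\mathcal V(gf\xi)\|_{C^d}+\Big|\int_S\theta(s_{\rm out},s')\,gf(s')\xi(s')\,\d s'\Big|\le e^{C'm}\omega^{-d}\|\xi\|_{C^d}.
\]
Recall that $\omega^{-d}=e^{-d\nu m}$, and choose $d$ so that $d\nu$ is large compared with the constants $C'$. Then \eqref{eq:fill} is a contraction, so the shooting problem is uniquely solvable. Its solution $\xi$ and its outer values differ from those for $f=0$ by at most $e^{C'm}\omega^{-d}=o(1)$.
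\end{proof}

\emph{Proof of Theorem~\ref{thm:single}.} The upper bound is Theorem~\ref{thm:upper}. For the lower bound we start from the admissible family that consists of one large multiple of $\exp(-|\sin\pi t|^{-1/2})$. We apply Lemma~\ref{thm:step} successively with $k=1,2,\dots$ and $\eta_k\le2^{-k}$.

After $k$ steps we have a family $b_{X_1,\dots,X_k}$ over $Q_1\times\dots\times Q_k$, and shooting problems with data $\Phi_l$, $\mu_l$, $m_l$ for $l\le k$. Each family is compact, and each $\Phi_l$ is continuous on an open set. So we can choose the $\eta_k$ small enough that
\[
\big|\Phi_l(b_{X_1,\dots,X_k})-X_l\big|_\infty<1\qquad\text{for all }l\le k .
\]
The map $(X_l)_{l\le k}\mapsto(X_l-\Phi_l(b_{X_1,\dots,X_k}))_{l\le k}$ then sends the cube into itself. By Brouwer's theorem it has a fixed point. By Lemma~\ref{thm:zero} the corresponding coefficient $b^{k}$ satisfies
\begin{equation}\label{eq:final}
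\dim\ker(I-\mu_lT)\ge m_l\ge c\mu_l^{\tau/2}
\end{equation}
for all $l\le k$.

The sequence $b^{k}$ is bounded in every $C^d$, so a subsequence converges in $C^\infty$ to some $b$. The Fredholm operator $I-\mu_lT$ depends continuously on the coefficient, and the dimension of its kernel is upper semicontinuous. Hence \eqref{eq:final} holds for $b$ and all $l$. Since $\mu_l\to\infty$, Lemma~\ref{thm:smith} gives $\limsup N(R)R^{-\tau/2}\ge c$. \endproof

\section{Conclusions}\label{sec:conc}
In the worst case, a characteristic matrix on $D_R$ for an equation with one delay needs a dimension of order $n\,\ell_\tau(K)$. For rational $\tau$ this stays bounded. For every irrational $\tau$ it reaches the order $R^{\tau/2}$, and one smooth scalar equation attains this order infinitely often. So the exponent in \cite{SS11} can be lowered from $\lceil\tau\rceil$ to $\tau/2$, and for irrational $\tau$ no further.

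We leave two questions open. If $\tau$ is very well approximable by rationals, the matrix of \S\ref{sec:explicit} can be much larger than Theorem~\ref{thm:upper} requires. Is there an explicit matrix of the optimal order for these delays too? We also do not know the optimal growth for several rationally independent delays or for distributed delays.

\appendix

\section{Proof of the steering lemma}\label{sec:steer}
System \eqref{eq:steer} is uniquely solvable. One solves it first for $|s|\le5$, where all inputs vanish. This determines $\xi$ on the writing windows, and hence the rest of the solution.

We treat each writing window together with the corresponding reading window. The changes made in a reading window will not affect the solution of that tower outside the window. So these pairs can be treated independently, even if both windows belong to the same tower. We use a common coordinate in which both windows are $[0,1]$ and the outer end of the writing tower lies to the right. A reflection only changes the signs of the coefficients. Below, $C$ denotes absolute constants that do not depend on $L$.

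\paragraph*{Norms}
For scalar or matrix functions on $[0,1]$ put
\[
\|f\|_r=\max_s\sum_{i=0}^r\frac{|f^{(i)}(s)|}{4^i\,i!}.
\]
This norm is submultiplicative, and $\|f'\|_{r-1}\le4r\|f\|_r$. For holomorphic $f$, Cauchy's estimates give $\|f\|_r\le2\sup_\Omega|f|$. For either of the two chains define $f^{[0]}=f$ and $f^{[j+1]}=(f^{[j]})'/(mc_j)$. Every factor in \eqref{eq:regular} is at least $1$, so
\begin{equation}\label{eq:quasi}
\|f^{[j]}\|_r\le e^{Cm}\|f\|_{r+j}\qquad(j\le H,\ r\le3m).
\end{equation}
The propagator $\Psi(s,s')$ of the chain $y_j'=mc_jy_{j+1}$, $y_H=0$, is upper triangular with unit diagonal. Its entries are iterated integrals, bounded by $3^H(Cm)^i/i!$ on the $i$th superdiagonal. Hence $|\Psi(s,s')|\le e^{Cm}$ for $s,s'\in S\cup\Omega$.

We choose smooth functions $\chi,\sigma:[0,1]\to[0,1]$. The function $\chi$ has compact support in $(0,1)$ and equals $1$ on $[1/3,2/3]$. The function $\sigma$ equals $0$ on $[0,1/3]$ and $1$ on $[2/3,1]$. We require that their derivatives of order $i\le9m$ are bounded by $(Cm)^i$. Such cut-offs, due to Ehrenpreis, are obtained by convolving an indicator function with $9m$ mollifiers of width comparable to $1/m$; see \cite[\S1.4]{H90}. They satisfy $\|\chi\|_{9m},\|\sigma\|_{9m}\le e^{Cm}$. We put
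\[
\beta(s)=\chi(s)\cos(Lms).
\]
This function obeys the stated bounds if $L$ is large.

\paragraph*{The reading window}
Denote the coefficients of the reading tower by $\hat c_j$. In its reading window the rows $y_j$ with $j\ge m$ vanish. Before any perturbation, the first $m$ rows form an upper triangular matrix $Y$ with unit diagonal, and $\|Y^{\pm1}\|_{3m}\le e^{Cm}$. If $u$ is its first row then its rows are $u^{[0]},\dots,u^{[m-1]}$.

Let $F$ be a real smooth row vector of length $m$, supported in $[1/3,2/3]$, with
\begin{equation}\label{eq:Fsmall}
\|F\|_{2m}\le e^{Cm}L^{-m}.
\end{equation}
We change the chain so that its first row becomes a scalar multiple of $u+F$. This is a matrix form of P\'olya's factorization of a differential operator \cite{P22}.

Let $W$ have the rows $(u+F)^{[j]}$, $0\le j<m$. By \eqref{eq:quasi} we have $\|WY^{-1}-I\|_m\le e^{Cm}L^{-m}$. Let $D_j$ be the leading principal $j\times j$ minor of $WY^{-1}$, with $D_0=1$. For large $L$ the power series for $\log\det=\operatorname{tr}\log$ shows that
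\[
D_j>0,\qquad\|\log D_j\|_m\le2m\,e^{Cm}L^{-m}\le\tfrac14e^{-m}.
\]
Gaussian elimination therefore gives $W=\Gamma\tilde Y$. Here $\Gamma$ is lower triangular with diagonal entries $d_j=D_{j+1}/D_j$, and $\tilde Y$ is upper triangular with unit diagonal. Outside $[1/3,2/3]$ we have $\Gamma=I$ and $\tilde Y=Y$.

The matrix $W'W^{-1}$ has the superdiagonal entries $m\hat c_j$ and zeros above them. Hence
\[
\tilde Y'\tilde Y^{-1}=\Gamma^{-1}(W'W^{-1})\Gamma-\Gamma^{-1}\Gamma'
\]
has the superdiagonal entries $m\hat c_jd_{j+1}/d_j$ and zeros above them. It is also strictly upper triangular. So $\tilde Y$ solves the chain with coefficients $\hat c_je^{\hat\phi_j}$, where
\[
\hat\phi_j=\log(d_{j+1}/d_j)\qquad(0\le j\le m-2).
\]
We use these functions in the reading tower. Then $\xi$ is the first row of $\tilde Y$, which is $(u+F)/d_0$.

In the writing tower we put $\phi_{H-1}=\log d_0$, and in all towers we put $\phi_j=0$ for $m-1\le j\le H-2$. All these functions have $\|\cdot\|_m$-norm at most $e^{-m}$, which gives the stated derivative bounds. In its writing window the writing tower now behaves like the unperturbed chain with input $L^{3m}\beta(u+F)$.

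\paragraph*{The writing window}
It remains to choose $F$. From now on $\Psi$ and $f^{[j]}$ refer to the writing tower. An input $y_H$ supported in $[0,1]$ adds $\int_0^1\theta y_H\,\d s$ to $y(1)$, where $\theta(s)$ is the last column of $mc_{H-1}(s)\Psi(1,s)$. We have $\|\theta\|_{3m}\le e^{Cm}$. By the bound on $\Psi$, the prescribed outer value is attained if this increment equals a certain matrix $X'$ with $|X'|\le e^{Cm}$.

Let $u_1(s)$ be the first row of $\Psi(s,1)$, and put $G=(\sigma u_1)^{[H]}$. This row vector is supported in $[1/3,2/3]$, and $\|G\|_{3m}\le e^{Cm}$ by \eqref{eq:quasi}. The matrix with rows $(\sigma u_1)^{[j]}$, $0\le j<H$, solves the chain with input $G$. It equals $0$ at $s=0$ and $I$ at $s=1$. Hence $\int_0^1\theta G\,\d s=I$.

We take $F=2\cos(Lms)\,GZ$ with a constant $H\times m$ matrix $Z$. Then
\[
\int_0^1\theta\beta(u+F)\,\d s=X_0+(I+X_1)Z,
\]
where
\[
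X_0=\int_0^1\theta\chi u\cos(Lms)\,\d s,\qquad X_1=\int_0^1\theta G\cos(2Lms)\,\d s .
\]
Integrating by parts $3m$ times gives
\[
|X_0|+|X_1|\le(Lm)^{-3m}\,4^{3m}(3m)!\,e^{Cm}\le e^{Cm}L^{-3m}.
\]
For large $L$ we can thus set $Z=(I+X_1)^{-1}(L^{-3m}X'-X_0)$. This produces the required increment $X'$, and $|Z|\le e^{Cm}L^{-3m}$. Since $\|\cos(Lms)\|_{2m}\le e^mL^{2m}$, the function $F$ satisfies \eqref{eq:Fsmall}.

Each condition on $L$ has the form $e^{Cm}L^{-m}\le1$, so one absolute constant $L$ works for all $m\ge1$. All formulas above are continuous in the coefficients and in $X$. This proves Lemma~\ref{thm:steer}.

\section{Several discrete delays}\label{sec:several}
Consider
\[
\dot x(t)=A(t)x(t)+\sum_{i=1}^dB_i(t)x(t-\tau_i),\qquad0<\tau_1<\dots<\tau_d .
\]
Put $K=\|A\|+\sum_i\|B_i\|R^{\tau_i}$, $\eps_i=\tau_i-p_i/q$ and $\eps=\max_i|\eps_i|$. Lemma~\ref{thm:smith} and \eqref{eq:apriori} are unchanged. The last term of \eqref{eq:ineq} becomes $\sum_i\|B_i\|R^{\tau_i}|y(t-\eps_i)|$.

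If the $\eps_i$ all have the same sign then the proof of Theorem~\ref{thm:upper} applies term by term and gives $N(R)\le nq(1+4K\eps)$. For commensurate delays $\tau_i=i\tau$ we can take $p_i=ip$, which gives
\[
N(R)\le n\,\ell_\tau(4dK)=O(R^{\tau_d/2}).
\]
For irrational $\tau$ this order is optimal, by Theorem~\ref{thm:single} applied to the delay $\tau_d$.

The construction of \S\ref{sec:explicit} needs no condition on the signs. With the delayed term $\sum_i\mathcal B_i(s)\Sigma^{p_i}y(s-\eps_i)$ in $M(\mu)$, it gives a characteristic matrix of dimension $nq$ whenever $p_i\ge0$ and $4\eps(K+\log R)\le1$.

For each $q_*\ge1$, Dirichlet's theorem provides $q\le q_*$ with $q\eps\le q_*^{-1/d}$. For almost all $(\tau_1,\dots,\tau_d)$ the Borel--Cantelli lemma gives $q\eps\ge q^{-1/d-o(1)}$. Then $q=q_*^{1-o(1)}$ and $\eps\le q_*^{-1-1/d+o(1)}$. For almost all delays we therefore obtain an explicit characteristic matrix on $D_R$ of dimension at most
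\[
n\,R^{\frac{d}{d+1}\tau_d+o(1)} .
\]

\end{document}
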